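# Duality of Anderson $t$-motives without uniformizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a t-motive over $\mathbb F_q[T]$ of rank $r$ and dimension $n$, and let $M'$ be its $\mu$-dual. Grishkov and Logachev proved that the lattices of $M$ and $M'$ are dual when $M$ is uniformizable, $\mu=1$ and $N=0$. We remove these hypotheses and prove a converse. Let $h,h'$ be the ranks of the two lattices and $c$ the rank of their pairing. The main results are:

1. Four explicit conditions characterize the period data of the pairs $(M,M')$ (Theorem 2.1).
2. A non-uniformizable $M$ satisfies $h+h'-c\le r-2$, and there is no other non-trivial restriction. We also list all values of $(r,n,h,h',c)$ for t-motives with $N=0$ and for t-motives having a dual (Theorem 2.2).
3. The same list is found for pure t-motives with $N=0$ (Theorem 2.3).
4. There is an explicit non-uniformizable t-motive with $r=3$, $n=2$, $N=0$ (Section 10).

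## 0. Introduction

The main theorem of [GL07] (Theorem 5) concerns a uniformizable t-motive $M$ having a dual $M'$, with zero nilpotent operators. It says that the lattices $L(M)$ and $L(M')$ are dual. Hartl and Juschka [HJ] proved the corresponding statement for arbitrary $N$ and more general coefficient rings; see also [GL18]. These results assume uniformizability, and they go from t-motives to lattices only.

Much less was known for non-uniformizable $M$. The ranks $h$, $h'$ of $L(M)$, $L(M')$ are the numbers $h_1(M)$, $h^1(M)$ of [GL21], where it is shown that they can differ. The following questions were left open.

- What are the possible values of $h_1$ and $h^1$, and what can the pairing be ([GL21], Question 0.3(b),(c) and 6.6)?
- Can $h^1$ be 2 or 3 for the t-motives $Te_*=\theta e_*+A\tau e_*+\tau^2e_*$ of rank 4 ([EGL])?
- Is there a non-uniformizable t-motive with $N=0$ and $n=r-1$ ([GL07], Question 8.5a), in particular with $r=3$ ([GL24], Question 4.3)?

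We determine exactly which pairs of lattices, with their pairing and their Hodge–Pink data, come from a t-motive and its $\mu$-dual. Every t-motive has a $\mu$-dual for large $\mu$, so the result covers all t-motives. It answers the first question. The answer to the second is no, and to the third is yes.

In the uniformizable case we recover Theorem 5 of [GL07] together with a converse: every pair of dual lattices comes from a pair of dual t-motives. This converse was known for $n=1$ and $n=r-1$ ([GL07], Corollary 8.4), and near one lattice with $r=2n$ [GL17].

Our main tool is the classification of $\sigma$-bundles by Hartl and Pink [HP]. Attaching a pair of $\sigma$-bundles to a t-motive is Pink's idea ([HJ], Section 7). Applications to uniformizability are announced in [HP], and we claim no originality for the criterion in Lemma 3.5. Bundles of the kind we use on the whole affine line also appear in Li-Huerta's global theory [LH]. We do not treat coefficient rings other than $\mathbb F_q[T]$. For pure t-motives we classify the numerical invariants, not the full period data.

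Sections 1 and 2 contain the definitions and statements. Section 3 collects facts on Frobenius bundles. The main theorem is proved in three steps: translation into bundles (Section 4), necessity (Section 5) and sufficiency (Sections 6, 7). Section 8 gives the consequences for lattices, Section 9 treats pure t-motives, and Section 10 contains the example.

**Notations.**

$C=\mathbb C_\infty$ is the completed algebraic closure of $\mathbb F_q((1/\theta))$.

$\mathbf A=\mathbb F_q[T]$, $\mathbf K=\mathbb F_q((1/T))$, $\varpi=T-\theta$, $B=C[[\varpi]]$. Taylor expansion at $\theta$ gives $\mathbf K\subset B$.

$C\{T\}$ is the Tate algebra, $\mathbb A^1$ is the rigid affine line, and $\mathbb D=\{1<|T|<\infty\}$. The sup norm on $|T|=\rho$ is $\|\cdot\|_\rho$.

$f^{(j)}$ is obtained by raising the coefficients of $f$ to the power $q^j$. For a matrix $Q$ we put $Q^{[j]}=Q^{(j-1)}\cdots Q^{(1)}Q$, and $Q^t$ is its transpose.

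$\Xi=a_0\prod_{i\ge0}(1-T/\theta^{q^i})$, where $a_0^{q-1}=-1/\theta$. It satisfies $\Xi=\varpi\,\Xi^{(1)}$.

"Lang's theorem" means that a finite-dimensional $C$-space $W$ with a bijective $q$-semilinear operator $\tau$ equals $W^\tau\otimes_{\mathbb F_q}C$.

## 1. Definitions

**1.1.** A *t-motive* is a non-zero $C[T,\tau]$-module $M$, free of rank $r$ over $C[T]$ and of rank $n$ over $C[\tau]$, such that $\varpi$ acts on $M/\tau M$ by a nilpotent operator $N$. Freeness over $C[\tau]$ can be replaced here by finite generation ([G], Lemma 5.4.10).

For a $C[T]$-basis $f_*$ write $\tau f_*=Qf_*$. Then $\det Q\in C^*\varpi^n$. The *$\mu$-dual* $M'$ is the t-motive with matrix $Q'=\varpi^\mu(Q^t)^{-1}$, if this matrix defines a t-motive. It exists for all large $\mu$ ([GL07], Theorem 10.6). The 1-dual is called the *dual*. Its existence forces $N=0$ for both $M$ and $M'$.

**1.2.** Put
$$L(M)=\{v\in C\{T\}^r:\ Qv=v^{(1)}\},\qquad H(M)=Q^{-1}B^r,\qquad \mathfrak q(M)=B^r .$$
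The $\mathbf A$-module $L(M)$ is free of rank $h\le r$, and $M$ is uniformizable iff $h=r$ ([A], Theorem 4).

**Lemma 1.3.** *Every $v\in L(M)$ converges on $|T|<|\theta|$.*

**Proof.** Let $\kappa$ bound $Q^{-1}$ on $|T|\le|\theta|^{1/2}$, and choose $\delta>0$ with $\kappa\delta^{q-1}<1$. Write $v=v_0+w$, with $v_0$ a polynomial and $\|w\|_1<\delta$. Then $w=Q^{-1}w^{(1)}+b$, where $b$ converges on $|T|<|\theta|$ and $\|b\|_1<\delta$. Hence $\|b\|_\rho<\delta$ for some $\rho\in(1,|\theta|^{1/2}]$.

The map $w\mapsto Q^{-1}w^{(1)}+b$ is a contraction of the $\delta$-ball for both $\|\cdot\|_1$ and $\|\cdot\|_\rho$. By uniqueness of the fixed point, $v$ converges on $|T|\le\rho$. Now iterate $v=Q^{-1}v^{(1)}$. $\square$

Thus $v=Q^{-1}v^{(1)}$ has a Laurent expansion at $\theta$, which gives $L(M)\subset H(M)$. The residue at $\theta$ identifies $H(M)/\mathfrak q(M)$ with $\operatorname{Lie}(M)=(M/\tau M)^*$. Up to sign, it identifies $L(M)\to H(M)/\mathfrak q(M)$ with the inclusion of the kernel of the exponential ([A], 3.3.2–3.3.4; [G], 5.9.25).

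**Definition 1.4.** A *period datum* of rank $r$ and level $\mu$ is a quadruple $\mathcal P=(H,\mathfrak q,L,L')$ in which:

- $H$ is a free $B$-module of rank $r$, and $\mathfrak q\subset H$ is a submodule containing $\varpi^\mu H$;
- $L\subset H$ and $L'\subset H':=\operatorname{Hom}_B(H,B)$ are finitely generated $\mathbf A$-submodules with $\langle L,L'\rangle\subset\mathbf A$.

Its *dual* is $\mathcal P'=(H',\mathfrak q',L',L)$, where $\mathfrak q'=\{y\in H':\langle\mathfrak q,y\rangle\subset\varpi^\mu B\}$.

We write $\pi:L\times L'\to\mathbf A$ for the pairing, $c$ for its rank, and $h,h'$ for the ranks of $L,L'$. Put
$$m=r-h-h'+c,\qquad a=h-c,\qquad V=H/\mathfrak q,\qquad H_0=\{x\in H:\langle x,L'\rangle=0\}.$$
Let $D$ be the image of $H_0$ in $V$. Put $\varepsilon=1$ if $a=0$ and $\varpi D=0$, and $\varepsilon=0$ otherwise. The same objects for $\mathcal P'$ are denoted $a',V',D',\varepsilon'$.

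**1.5.** Let $M'$ be the $\mu$-dual of $M$, and put $\langle v,v'\rangle=\Xi^\mu v^tv'$. For $\mu=1$ this is the pairing (5.3.5) of [GL07]. We have $Q^tQ'=\varpi^\mu$, and $\Xi$ has a simple zero at $\theta$. Hence the pairing identifies $H(M')$ with $H(M)'$ and $\mathfrak q(M')$ with $\mathfrak q(M)'$. Its values on $L(M)\times L(M')$ are elements of $C\{T\}$ fixed by $f\mapsto f^{(1)}$, so they lie in $\mathbf A$. Therefore
$$\mathcal P(M)=(H(M),\mathfrak q(M),L(M),L(M'))$$
is a period datum, and $\mathcal P(M')=\mathcal P(M)'$. The map $v'\mapsto\Xi^\mu v'^tf_*$ identifies $L(M')$ with $H^1(M)=M\{T\}^\tau$. So $h'=h^1(M)$, and $h,h',c$ do not depend on $\mu$.

## 2. Main theorem

**Theorem 2.1.** *A period datum $\mathcal P$ of rank $r\ge1$ and level $\mu$ is isomorphic to $\mathcal P(M)$ for some t-motive $M$ having a $\mu$-dual if and only if the following conditions hold.*

**(P1)** *The maps $L\otimes_{\mathbf A}C\to H/\varpi H$ and $L'\otimes_{\mathbf A}C\to H'/\varpi H'$ are injective.*

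**(P2)** *The maps $L\otimes_{\mathbf A}\mathbf K\to V$ and $L'\otimes_{\mathbf A}\mathbf K\to V'$ are injective.*

**(P3)** *Modulo every prime of $\mathbf A$, the rank of $\pi$ is at least $h+h'-r$.*

**(P4)** *Either $h=h'=r$, or*
$$\dim_C D\ge2,\qquad \dim_C D'\ge2,\qquad h+h'-c\le r-2-\varepsilon-\varepsilon'.$$

*In this case the $\mu$-dual of $M$ has period datum $\mathcal P'$.*

For $h=h'=r$, condition (P3) says that $\pi$ is perfect, and the necessity part with $\mu=1$ is Theorem 5 of [GL07]. A version in terms of lattices alone is Corollary 8.2.

In the next two theorems $h,h',c$ are integers with $0\le c\le\min(h,h')$.

**Theorem 2.2.** (a) *A non-uniformizable t-motive with invariants $r,h,h',c$ exists iff $h+h'-c\le r-2$.*

(b) *One with $N=0$ and dimension $n$ exists iff*
$$h+h'-c\le r-2,\qquad h'\le r-3,\qquad 2\le n\le r.$$

(c) *One of dimension $n$ having a dual exists iff*
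$$h+h'-c\le r-2,\qquad h,h'\le r-3,\qquad c\le r-4,\qquad 2\le n\le r-2.$$

The t-motives of [EGL] have rank 4 and have duals. So their $h^1$ is 0, 1 or 4.

**Theorem 2.3.** *Let $0<n<r$, $\alpha=\lceil r/n\rceil$ and $\beta=\lceil r/(r-n)\rceil$. A non-uniformizable pure t-motive with $N=0$ and invariants $r,n,h,h',c$ exists iff*
$$h+h'-c\le r-2,\qquad h\le r-1-\alpha,\qquad h'\le r-1-\beta,\qquad c\le r-\alpha-\beta .$$

## 3. Frobenius bundles

A *Frobenius bundle* on $\mathbb A^1$ or on $\mathbb D$ is a vector bundle $E$ with a bijective operator $\tau$, semilinear for $f\mapsto f^{(1)}$. The operator carries the stalk at a point $z$ to the stalk at $z^q$. We write $E^\tau$ for the invariant global sections and $E_\theta$ for the completed stalk at $\theta$. A bundle is *trivial* if it is a direct sum of copies of $\mathcal O$.

For coprime $d,e$ with $e\ge1$, let $\mathcal O(d/e)$ be the bundle on $\mathbb D$ with basis $u_1,\dots,u_e$, where $\tau u_i=u_{i+1}$ for $i<e$ and $\tau u_e=T^du_1$.

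**Theorem 3.1** ([HP], Theorem 11.1, Corollary 11.8, Section 8, Proposition 5.1; see also [H], 1.4).

(a) *Every Frobenius bundle $E$ on $\mathbb D$ is a direct sum of bundles $\mathcal O(\lambda)$, and the slopes $\lambda$ are uniquely determined. In particular $\det E\cong\mathcal O(\deg E)$ for a unique integer $\deg E$.*

(b) *A non-zero Frobenius bundle that embeds in $\mathcal O(\lambda)$ has $\deg/\operatorname{rank}\le\lambda$. There are no non-zero maps $\mathcal O(\lambda)\to\mathcal O(\lambda')$ for $\lambda>\lambda'$.*

(c) *There is $t_\theta\in\mathcal O(1)^\tau$ whose zeros are simple and are exactly the points $\theta^{q^i}$, $i\in\mathbb Z$.*

**3.2.** The invariants of $\mathcal O(d/e)$ are the sums $\sum_i g^{(i-1)}u_i$ with $g=T^dg^{(e)}$. Comparing coefficients gives the following.

- For $d<0$ the only solution is $0$.
- For $d=0$ the solutions form $\mathbf K$.
- For $d>0$ the series $g=\sum_{j\in\mathbb Z}\xi^{q^{ej}}T^{dj}$, $|\xi|<1$, are solutions. For $d=1$ there are no others.

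An extension of trivial bundles on $\mathbb D$ is trivial, since it has degree 0 and, by 3.1(b), no positive slope.

For every function $b$ on $\mathbb D$, the equation $w-w^{(1)}=b$ has a solution on $\mathbb D$. Indeed, for each coefficient we can solve $w_j-w_j^q=b_j$ with $|w_j|\le|b_j|$.

Let $\mathfrak p\subset E_\theta$ be a submodule of finite colength $s$. The sections whose germ at $\theta^{q^i}$ lies in $\tau^i\mathfrak p$ for all $i\in\mathbb Z$ form a Frobenius bundle $E[\mathfrak p]$. We have $E[\mathfrak p]^\tau=E^\tau\cap\mathfrak p$. Taking determinants and using 3.1(c), we get $\deg E[\mathfrak p]=\deg E-s$. Together with 3.1(a) this proves:

**Lemma 3.3.** *If $E\ne0$ and $E^\tau\cap\mathfrak p=0$, then $\dim_C E_\theta/\mathfrak p>\deg E$.* $\square$

**Lemma 3.4.** *Let $X$ be a Frobenius bundle on $\mathbb A^1$ such that $X^\tau$ is free of finite rank over $\mathbf A$. Then $X^\tau\otimes_{\mathbf A}\mathcal O\to X$ is injective on every fibre.*

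**Proof.** For a prime $P\in\mathbf A$, the map $X^\tau/P\to(X/PX)^\tau$ is injective. Tensoring with $C$ and applying Lang's theorem proves the claim at the roots of $P$. So the exterior product of a basis of $X^\tau$ has no zero in $\overline{\mathbb F}_q$.

Its zero set is finite in each closed disc and is stable under $z\mapsto z^{1/q}$. Hence it is contained in $\overline{\mathbb F}_q$, and is empty. $\square$

**Lemma 3.5.** *Let $X$ be a Frobenius bundle on $\mathbb A^1$. If $X|_{\mathbb D}$ is trivial, then $X^\tau$ generates $X$.*

**Proof.** An invariant basis on $\mathbb D$ extends $X$ to a bundle on $\mathbb P^1$, which is algebraic by rigid GAGA. For large $j$, the sections with a pole of order $\le j$ at $\infty$ generate $X$. They form a finite-dimensional space on which $\tau$ is bijective. Apply Lang's theorem. $\square$

## 4. Step 1: analytic duality

**4.1.** Let $M$ be a t-motive. Let $X(M)$ be the sheaf of meromorphic columns on $\mathbb A^1$ which equals $(Q^{[j]})^{-1}\mathcal O^r$ on $|T|<|\theta|^{q^j}$, for each $j\ge0$. These descriptions agree because $Q^{(j)}$ is invertible on that disc. The operator $\tau v=Q^{-1}v^{(1)}$ makes $X(M)$ a Frobenius bundle. Put $E(M)=X(M)|_{\mathbb D}$.

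**Proposition 4.2.** (a) *$X(M)^\tau=L(M)$, $X(M)_\theta=H(M)$ and $\deg E(M)=0$.*

(b) *The pairing of 1.5 identifies $X(M')$ with the dual bundle $X(M)^\vee$.*

(c) *$E(M)^\tau\cap\mathfrak q(M)=0$.*

**Proof.** The first two equalities follow from the definitions, Lemma 1.3 and the identity $Q^{[j]}v=v^{(j)}$ for $v\in L(M)$.

A $\tau$-equivariant meromorphic map of Frobenius bundles on $\mathbb A^1$ that is an isomorphism on $|T|<|\theta|$ is an isomorphism everywhere, as one sees by applying powers of $\tau$. This proves (b). It also shows that a suitable constant multiple of $\Xi^{-n}$ trivializes $\det X(M)$, which completes (a).

Let $v\in E(M)^\tau\cap\mathfrak q(M)$. Then $v$ is holomorphic on $1<|T|<|\theta|^q$, and $v=Q^{-1}v^{(1)}$ shows that it is holomorphic on $\mathbb D$. So $f_*\mapsto v$ is a $C[T,\tau]$-linear map $M\to\mathcal O(\mathbb D)$.

Let $e_*$ be a $C[\tau]$-basis of $M$, with $Te_*=\sum_j\mathfrak A_j\tau^je_*$, and let $\sum_{i\in\mathbb Z}z_iT^i$ be its image. Then
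$$z_{i-1}=\sum_j\mathfrak A_jz_i^{(j)}.$$
So there is $\kappa>1$ such that $|z_{i-1}|\le\kappa|z_i|$ for large $i$. Since $|z_i|\kappa^i\to0$ as $i\to+\infty$, we get $z_i=0$ for large $i$, and then for all $i$. Hence $v=0$. $\square$

**Proposition 4.3.** *Let $X\neq0$ be a Frobenius bundle on $\mathbb A^1$, and let $\varpi^\mu X_\theta\subset\mathfrak q\subset X_\theta$. Put $E=X|_{\mathbb D}$ and $F=E[\mathfrak q]$.*

(a) *If $E^\tau\cap\mathfrak q=0$ and $(E^\vee)^\tau\cap\mathfrak q'=0$, then all slopes of $F$ lie in the open interval $(-\mu,0)$.*

(b) *If all slopes of $F$ lie in $(-\mu,0)$, then $(X,\mathfrak q)\cong(X(M),\mathfrak q(M))$ for a t-motive $M$ having a $\mu$-dual. If $F$ has only one slope, $M$ can be chosen pure.*

Here $M$ is *pure* if some $C[[1/T]]$-lattice $\Lambda$ in $M_\infty=M\otimes_{C[T]} C((1/T))$ satisfies $\tau^s\Lambda=T^u\Lambda$ with $s,u>0$. The *weight* $u/s$ then equals $n/r$.

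**Proof.** (a) Since $F^\tau=0$, the slopes are negative. Suppose $F^\vee$ has a summand $S$ of slope $\ge\mu$. By Lemma 3.3, $S$ has a non-zero invariant section in $\varpi^\mu S_\theta\subset\varpi^\mu F^\vee_\theta=\mathfrak q'$. By invariance it is a section of $E^\vee$, a contradiction.

(b) By 3.1(a), $F^\vee$ has a basis $\gamma_1,\dots,\gamma_r$ in which $\tau$ has a monomial matrix over $\mathbf A$. For a suitable $s\ge1$ we have $\tau^s\gamma_i=T^{s\lambda_i}\gamma_i$, with $0<\lambda_i<\mu$.

The bundles $X^\vee$ and $F^\vee$ coincide on $|\theta|^{1/q}<|T|<|\theta|$. Glue $X^\vee$ on $|T|<|\theta|$ to the free sheaf with basis $\gamma_i$ on $\{|T|>|\theta|^{1/q}\}\cup\{\infty\}$. By GAGA the result is an algebraic bundle on $\mathbb P^1$. Its sections with poles only at $\infty$ form a free $C[T]$-module $M$ of rank $r$.

Let $\mathcal M$ be the associated analytic sheaf on $\mathbb A^1$. The sheaf $\tau\mathcal M$ equals $X^\vee$ on $|T|<|\theta|^q$, and equals $F^\vee$ on $|T|>|\theta|$. Hence $\tau\mathcal M=\mathcal M$ away from $\theta$, while
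$$(\tau\mathcal M)_\theta=X^\vee_\theta\subset\operatorname{Hom}_B(\mathfrak q,B)=\mathcal M_\theta .$$
Also $\tau$ preserves meromorphy at $\infty$. So $\tau$ acts on $M$ by a matrix $Q$ such that both $Q$ and $\varpi^\mu Q^{-1}$ have entries in $C[T]$.

We check finite generation over $C[\tau]$. For $x\in M_\infty$, let $\deg x$ be the largest $T$-degree of its coordinates in the basis $\gamma_i$. Then $\deg\tau^{-s}x\le\deg x-1$ and $\deg\tau^sx\le\deg x+s\mu$. There is $d_0$ such that every element of $M_\infty$ has the form $y+b$, with $y\in M$ and $\deg b\le d_0$.

For $x\in M$ write $\tau^{-s}x=y+b$ in this way. Then $x-\tau^sy$ lies in $M$ and has degree $\le d_0+s\mu$, while $\deg y\le\max(\deg x-1,d_0)$. By induction, $M$ is generated over $C[\tau]$ by its elements of degree $\le d_0+s\mu$. These form a finite-dimensional space, so $M$ is a t-motive.

Now consider the module with matrix $Q'$. On the basis dual to $\gamma_i$, the operator $\tau^s$ acts by factors of degree $s(\mu-\lambda_i)>0$. The same argument shows that this module is a t-motive.

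The bundles $X(M)$ and $X$ agree on $|T|<|\theta|$, hence everywhere, and $\mathfrak q(M)=\mathfrak q$. If all $\lambda_i$ are equal, the lattice spanned by the $\gamma_i$ shows that $M$ is pure. $\square$

## 5. Step 2: the conditions are necessary

Let $\mathcal P=\mathcal P(M)$, $X=X(M)$ and $E=E(M)$. By Proposition 4.2, $L=X^\tau$ and $L'=(X^\vee)^\tau$.

Lemma 3.4 at $\theta$ gives (P1). At a root of a prime $P$, it shows that $\pi$ modulo $P$ is the pairing between an $h$-dimensional subspace of an $r$-dimensional space and an $h'$-dimensional subspace of the dual space. This gives (P3). It also shows that $L\otimes\mathbf K$ embeds in $E^\tau$. So (P2) follows from Proposition 4.2(c) for $M$ and $M'$.

If $h=r$, then $X$ is trivial by Lemma 3.4, and $h'=r$. Suppose $h<r$. Then $E$ is non-trivial by Lemma 3.5.

Let $E_0\subset E$ be the subbundle orthogonal to $L'$. Its completed stalk at $\theta$ is $H_0$. Let $L_0\subset L$ be the kernel of $\pi$, which has rank $a$. Put
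$$Z=E_0/(L_0\otimes\mathcal O).$$
This is a Frobenius bundle of rank $m$. The filtration $L_0\otimes\mathcal O\subset E_0\subset E$ has trivial first and last quotients. By 3.2, both $E_0$ and $Z$ are non-trivial of degree 0. So each has a positive slope and a negative slope.

Let $S=\mathcal O(\lambda)$, $\lambda>0$, be a summand of $E_0$. By Lemma 3.3 and Proposition 4.2(c),
$$\dim_C(\text{image of }S_\theta\text{ in }D)>\deg S\ge1. \tag{5.1}$$
Hence $\dim D\ge2$, and symmetrically $\dim D'\ge2$.

If $\varepsilon=1$, then $Z=E_0$, and the left side of (5.1) is at most $\operatorname{rank}S$. So in all cases a summand of $Z$ of positive slope has rank $\ge1+\varepsilon$.

Non-zero elements of $\mathbf A$ have no zeros on $\mathbb D$, so $\pi$ has rank $c$ on every fibre there. Therefore the bundle $Z'$, built in the same way from $M'$, is dual to $Z$. So a summand of $Z$ of negative slope has rank $\ge1+\varepsilon'$. We conclude that $m\ge2+\varepsilon+\varepsilon'$, which completes (P4). $\square$

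## 6. Standard bundles

**6.1.** For $k,l\ge1$ consider the finite map
$$\mathbb G_m\to\mathbb A^1,\qquad T=x^k+x^{-l}.$$
The case $k=l=1$ is suggested by the Anderson–Coleman example ([G], 5.9.9). Let $Y=Y_{k,l}$ be the direct image of the structure sheaf, with $\tau_Y(y)=xy^{(1)}$. Thus $Y=\mathcal O\otimes_{\mathbf A}\mathbb F_q[x^{\pm1}]$ is a Frobenius bundle of rank $k+l$.

An invariant section $\sum u_ix^i$ satisfies $u_i=u_{i-1}^q$, and $u_i\to0$ as $i\to-\infty$. Hence $Y^\tau=0$.

The module $\operatorname{Hom}_{\mathbf A}(\mathbb F_q[x^{\pm1}],\mathbf A)$ is free of rank one over the principal ideal domain $\mathbb F_q[x^{\pm1}]$. So the substitution $x\mapsto x^{-1}$ gives $Y^\vee\cong Y_{l,k}$.

On $\mathbb D$ we have $Y=Y_+\oplus Y_-$, corresponding to $|x|>1$ and $|x|<1$. Explicitly,
$$Y_+=\mathcal O\otimes_{\mathbf K}\mathbb F_q((1/x)),\qquad Y_-=\mathcal O\otimes_{\mathbf K}\mathbb F_q((x)).$$
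Over $\overline{\mathbb F}_q((1/T))$ these are isocrystals of ranks $k,l$ and slopes $1/k,-1/l$, because $x^k/T$, respectively $x^lT$, is a unit. The elements of this field are holomorphic on $\mathbb D$. So the Dieudonné–Manin classification gives $Y_+\cong\mathcal O(1/k)$ and $Y_-\cong\mathcal O(-1/l)$.

Call a family of global sections of $Y$ *free* if their classes in $\Gamma(\mathbb D,Y_-)/(1-\tau_Y)$ are linearly independent over $\mathbf K$. The same definition applies to $Y^\vee$, whose negative part is $Y_+^\vee$.

**Lemma 6.2.** *There is an infinite free family.*

**Proof.** Take constants $\alpha_j\in C$ with distinct absolute values in $I=(|\theta|^{1/q},|\theta|]$. Suppose that
$$u-xu^{(1)}=\sum_j\kappa_j\alpha_j=\sum_ib_ix^i .$$
Here $u=\sum u_ix^i$ converges on $0<|x|<1$, and the $\kappa_j\in\mathbf K\subset\mathbb F_q((x))$ are finite in number and not all zero.

Each non-zero $b_i$ has absolute value in $I$, and there is a first non-zero one, $b_{i_0}$. We have $u_i=u_{i-1}^q+b_i$. As in 6.1, $u_i=0$ for $i<i_0$. Since $|b_{i_0}|^q>|\theta|$, induction gives $|u_{i_0+j}|=|b_{i_0}|^{q^j}$ for $j\ge0$. This contradicts convergence. $\square$

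**Definition 6.3.** Let $y_1,\dots,y_{a'}$ be a free family for $Y$, and let $y'_1,\dots,y'_a$ be one for $Y^\vee$. A *standard bundle* is
$$X^0=\bigoplus_{i=1}^c\mathcal Op_i\ \oplus\ \bigoplus_{i=1}^a\mathcal Ob_i\ \oplus\ Y\ \oplus\ \bigoplus_{j=1}^{a'}\mathcal Og_j$$
with
$$\tau p_i=p_i,\qquad \tau b_i=b_i,\qquad \tau y=\tau_Yy+\sum_i\langle\tau_Yy,y_i'\rangle b_i,\qquad \tau g_j\equiv g_j+y_j \pmod{b_1,\dots,b_a}.$$

In the dual basis, $p_i^*$ and $g_j^*$ are invariant. For a section $\lambda$ of $Y^\vee$ we have
$$\tau\lambda=\tau_Y\lambda-\sum_j\langle y_j,\tau_Y\lambda\rangle g_j^*,\qquad \tau b_i^*\equiv b_i^*-y_i'\pmod{g_1^*,\dots,g_{a'}^*}.$$
So the dual of a standard bundle is standard, with $(k,a,y'_i)$ and $(l,a',y_j)$ interchanged up to sign.

If $k=1$, we identify $Y_+$ with $\mathcal O(1)$. For each global section $y'$ of $Y^\vee$ we then choose, by 3.2, a function $w(y')$ on $\mathbb D$ with
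$$w(y')-w(y')^{(1)}=\langle t_\theta,y'\rangle .$$

**Lemma 6.4.** *Let $E=X^0|_{\mathbb D}$.*

(a) *$E\cong\mathcal O^c\oplus\mathcal O(1/(k+a))\oplus\mathcal O(-1/(l+a'))$.*

(b) *The $p_i,b_i$ form an $\mathbf A$-basis of $(X^0)^\tau$.*

(c) *Consider the sections in $E^\tau$ whose value at $\theta$ lies in the span of the $p_i,b_i$. If $k\ge2$, they form the $\mathbf K$-span of the $p_i,b_i$. If $k=1$, they form the $\mathbf K$-span of the $p_i,b_i$ and*
$$s_1=t_\theta+\sum_iw(y_i')\,b_i .$$

**Proof.** (a) We may assume $c=0$. Put $E^+=\bigoplus\mathcal Ob_i\oplus Y_+$ and $E^-=E/E^+$.

An invariant section $y+\sum\kappa_jg_j$ of $E^-$ satisfies $\kappa_j\in\mathbf K$ and $y-\tau_Yy=\sum\kappa_jy_j$ in $Y_-$. By freeness all $\kappa_j$ vanish, and then $y=0$. So all slopes of $E^-$ are negative. Its degree is $-1$, hence $E^-\cong\mathcal O(-1/(l+a'))$.

The same argument for the dual gives $E^+\cong\mathcal O(1/(k+a))$. By 3.1(b), $E^+$ is the sum of the positive summands in a decomposition of $E$. In particular it is a direct summand.

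(b) An invariant global section has zero image in $E^-$, so its $g_j$-coordinates vanish. Its $Y$-component then lies in $Y^\tau=0$. The remaining coordinates are invariant entire functions, so they lie in $\mathbf A$.

(c) The $g_j$-coordinates of such a section lie in $\mathbf K$ and vanish at $\theta$, so they are zero. Its $Y$-component $y$ lies in $Y_+^\tau$ and vanishes at all $\theta^{q^i}$. Thus $y/t_\theta$ is a map $\mathcal O(1)\to\mathcal O(1/k)$. This map is zero if $k\ge2$, and is an element of $\mathbf K$ if $k=1$. Finally, $s_1$ is invariant by the choice of the functions $w$. $\square$

**Lemma 6.5.** *Let $k=1$. As $y'$ runs over a free family for $Y^\vee$, the values $w(y')(\theta)$ are linearly independent over $\mathbb F_q((1/\theta))$.*

**Proof.** Suppose $w=\sum\kappa_iw(y_i')$ vanishes at $\theta$, with $\kappa_i\in\mathbf K$. Put $y'=\sum\kappa_iy_i'$. The equation $w-w^{(1)}=\langle t_\theta,y'\rangle$ shows that $w$ vanishes at all $\theta^{q^i}$, $i\in\mathbb Z$.

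So $w=\langle t_\theta,\lambda\rangle$ for a section $\lambda$ of $Y_+^\vee$. Then $\lambda-\tau_Y\lambda=y'$ in $Y_+^\vee$, and freeness gives $\kappa_i=0$. $\square$

**Lemma 6.6.** *Let $d_1\mid\dots\mid d_c$ be non-zero elements of $\mathbf A$, at most $k+l$ of which are non-units. There is a Frobenius bundle $X\subset X^0$, equal to $X^0$ on $\mathbb D$, such that $X^\tau$ has basis $d_ip_i,b_i$ and $(X^\vee)^\tau$ has basis $p_i^*,g_j^*$.*

**Proof.** Put $d=\prod d_i$. Let $X^1$ be the quotient of $X^0$ by the span of the $p_i,b_i$. By Lang's theorem,
$$0\to(Y/d)^\tau\to(X^1/d)^\tau\to(\mathbf A/d)^{a'}\to0$$
is an exact sequence of free $\mathbf A/d$-modules, so it splits. We obtain an equivariant map $X^1\to(\mathcal O/d)^{k+l}$ that is surjective on $Y$. Assign distinct coordinates $\eta_i$ of this map to the non-units $d_i$, and put
$$X=\{s\in X^0:\ p_i^*(s)\equiv\eta_i(s)\bmod d_i\ \text{ for all non-units }d_i\}.$$
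This is a Frobenius bundle containing $dX^0$. The description of $X^\tau$ follows from Lemma 6.4(b).

The map $(p_i^*,g_j^*):X\to\mathcal O^{c+a'}$ is surjective, because the congruences can be met by changing the $Y$-component. If $\lambda\in(X^\vee)^\tau$, then $d\lambda$ extends to $X^0$. By Lemma 6.4(b) for the dual bundle, $d\lambda$ is an $\mathbf A$-combination of the $p_i^*,g_j^*$. By surjectivity its coefficients are divisible by $d$. $\square$

## 7. Step 3: end of the proof of Theorem 2.1

A subset of a finite-dimensional $C$-space is *thin* if it is a countable union of sets with the following property: for every $\delta>0$, the set lies within distance $\delta$ of some algebraic set of dimension $\le1$. As usual, *meagre* means a countable union of nowhere dense sets.

**Lemma 7.1.** *Let $S,U,W$ be finite-dimensional $C$-spaces. Let $\Phi(s,u)=\Phi_0(s)+\Phi_1(s,u)$ be a map $S\times U\to W$, with $\Phi_0$ linear and $\Phi_1$ bilinear. Let $\Sigma\subset S$ be thin, and suppose that $\Phi_1(s,\cdot)$ has rank $\ge2$ for every $s\in\Sigma$. Then*
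$$\{u\in U:\ \Phi(s,u)=0\text{ for some }s\in\Sigma\}$$
*is meagre.*

**Proof.** Choose coordinates. After splitting into countably many pieces, we may assume that:

- $s$ and $u$ are bounded;
- a fixed $2\times2$ minor $\Delta(s)$ of $\Phi_1(s,\cdot)$ is bounded away from zero on $\Sigma$;
- for each $\delta$, the set $\Sigma$ lies within $\delta$ of an algebraic set $\Gamma_\delta$ of dimension $\le1$.

We keep only the two coordinates of $W$ that occur in $\Delta$.

Let $\Phi(s,u)=0$ with $s\in\Sigma$, and take $\tilde s\in\Gamma_\delta$ within $\delta$ of $s$. For small $\delta$ we have $|\Delta(\tilde s)|=|\Delta(s)|$. Cramer's rule then gives $\tilde u$ with $\Phi(\tilde s,\tilde u)=0$ and $|\tilde u-u|\le\kappa\delta$, for a constant $\kappa$.

The pairs $(\tilde s,\tilde u)$ with $\tilde s\in\Gamma_\delta$, $\Delta(\tilde s)\ne0$ and $\Phi(\tilde s,\tilde u)=0$ form a variety of dimension $\le1+(\dim U-2)$. So for all small $\delta$, our set of $u$ lies within $\kappa\delta$ of a hypersurface.

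Suppose its closure contains a ball. Rescale the ball to the unit ball. Every point of it is then at distance $<1$ from one hypersurface $f=0$, where we normalize $f$ to have Gauss norm 1. The reduction of $f$ is a non-zero polynomial vanishing at all points over $\overline{\mathbb F}_q$. This is impossible. $\square$

**Lemma 7.2.** *For $E$ as in Lemma 6.4, the image of $E^\tau$ in $E_\theta/\varpi^\mu E_\theta$ is thin.*

**Proof.** We have $E^\tau=\mathbf K^c\oplus\mathcal O(1/e)^\tau$, with $e=k+a$. The image of $\mathbf K^c$ is a countable union of compact sets, and each of them lies within $\delta$ of a finite set.

By 3.2, the elements of $\mathcal O(1/e)^\tau$ have coordinates $\sum_j\xi^{q^{ej+i}}T^j$. For $|\xi|\le\rho<1$ these series converge uniformly in $B/\varpi^\mu$. Their partial sums are polynomials in a $q$-power root of $\xi$, so they trace an algebraic curve. $\square$

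**7.3. Sufficiency.** Let $\mathcal P$ satisfy (P1)–(P4).

If $h=h'=r$, take $X=L\otimes\mathcal O$. By (P1) and (P3), $X_\theta=H$ and $(X^\vee)^\tau=L'$. By (P2), Proposition 4.3 applies and gives $M$.

Otherwise choose $k\ge1+\varepsilon$ and $l\ge1+\varepsilon'$ with $k+l=m$. Choose bases of $L,L'$ in which $\pi$ is diagonal, with non-zero entries $d_1\mid\dots\mid d_c$. Apply (P3) to a prime dividing the first non-unit, if there is one. It shows that at most $m$ of the $d_i$ are non-units.

The $d_i$ are units in $B$. Hence (P1) gives the following normal form.

**(7.3.1)** *$H$ has a basis consisting of $p_1,\dots,p_c$, $b_1,\dots,b_a$, $m$ further vectors and $g_1,\dots,g_{a'}$, such that the chosen bases of $L$ and $L'$ are $d_ip_i,b_i$ and $p_i^*,g_j^*$.*

We now choose the free families, from the infinite families of Lemma 6.2. The choice of the $y'_i$ is arbitrary unless $k=1$ and $\varpi D=0$. In that case $\varepsilon=0$, so $a\ge1$, and we require
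$$\sum_iw(y'_i)(\theta)\,b_i\notin\mathbf KL+\mathfrak q. \tag{7.3.2}$$
This can be arranged. By (P2) the image of $b_1$ in $D$ is non-zero, and $\mathbf K$ acts on $D$ through $\mathbb F_q((1/\theta))$. Fix $y_2',\dots,y_a'$. The values of $w(y'_1)(\theta)$ that violate (7.3.2) lie in a finite-dimensional $\mathbb F_q((1/\theta))$-subspace of $C$. By Lemma 6.5 only finitely many $y_1'$ are excluded. We choose the $y_j$ by the same rule, applied to $\mathcal P'$ and the dual standard bundle.

Let $X$ be the bundle of Lemma 6.6, and let $E=X|_{\mathbb D}$. By (7.3.1) we can identify $X_\theta$ with $H$ so that $X^\tau=L$ and $(X^\vee)^\tau=L'$.

Let $G$ be the group of automorphisms of $H$ that fix $L$ pointwise and whose transposes fix $L'$ pointwise. It consists of the invertible maps $1+u$ with $u\in\operatorname{Hom}_B(H/BL,H_0)$. Only $u$ modulo $\varpi^\mu$ will matter. So we regard $G$ as a non-empty open subset of a finite-dimensional $C$-space $U$.

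**Lemma 7.4.** *For $g\in G$ outside a meagre set, $g(E^\tau)\cap\mathfrak q=0$.*

**Proof.** First consider the sections $s\in E^\tau$ outside $BL+\varpi H$. For each of them, $u\mapsto u(s)\bmod\mathfrak q$ has image $D$, and $\dim D\ge2$. By Lemmas 7.1 and 7.2, for $u$ outside a meagre set none of them satisfies $s+u(s)\in\mathfrak q$.

The remaining sections are described by Lemma 6.4(c). The space $\mathbf KL$ is fixed by $g$, and it meets $\mathfrak q$ in $0$ by (P2). This finishes the case $k\ge2$.

Let $k=1$. We must also ensure that $gs_1\notin\mathbf KL+\mathfrak q$. Since $t_\theta$ has a simple zero at $\theta$, we have $t_\theta\in\varpi H_0$, and $u(s_1)$ runs over all of $\varpi H_0$.

If $\varpi D=0$, then $gs_1\equiv\sum w(y_i')(\theta)b_i\bmod\mathfrak q$ for all $g$, and (7.3.2) applies.

If $\varpi D\ne0$, then $u\mapsto gs_1\bmod\mathfrak q$ is an affine map onto an affine $C$-space of positive dimension. The image of $\mathbf KL$ is a countable union of compact sets. As $C$ is not locally compact, its preimage in $U$ is meagre. $\square$

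The map $g\mapsto(g^t)^{-1}$ is a homeomorphism from $G$ to the analogous group for $\mathcal P'$. Apply Lemma 7.4 to both $\mathcal P$ and $\mathcal P'$. By Baire's theorem there is $g$ with
$$g(E^\tau)\cap\mathfrak q=0,\qquad (g^t)^{-1}\big((E^\vee)^\tau\big)\cap\mathfrak q'=0.$$
Proposition 4.3, applied to $(X,g^{-1}\mathfrak q)$, gives a t-motive $M$ having a $\mu$-dual. By Proposition 4.2 its period datum is $(H,g^{-1}\mathfrak q,L,L')$, and $g$ is an isomorphism from this datum to $\mathcal P$. Theorem 2.1 is proved. $\square$

## 8. Relations between lattices and t-motives

**8.1. Proof of Theorem 2.2.** We use the identities
$$m+a=r-h',\qquad m+a'=r-h,\qquad m+a+a'=r-c .$$

*Necessity.* Part (a) follows from (P4). If $N=0$, then $\varpi H\subset\mathfrak q$. So $2\le\dim D\le n\le r$, and $\varepsilon=1$ exactly when $a=0$. Hence $m\ge2+\varepsilon$ is equivalent to $m\ge2$ and $m+a\ge3$. This gives (b).

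If $\mu=1$, the same holds for $\mathcal P'$, and $\dim V'=r-n$. The inequality $m\ge2+\varepsilon+\varepsilon'$ is then equivalent to
$$m\ge2,\qquad m+a\ge3,\qquad m+a'\ge3,\qquad m+a+a'\ge4. \tag{8.1.1}$$
This gives (c).

*Sufficiency.* Define $H,L,L'$ by (7.3.1), with all $d_i=1$. Then (P1) and (P3) hold. For (a), take $\mu=4$ and $\mathfrak q=\varpi^2H$. Then (P2) and (P4) hold, with $\varepsilon=\varepsilon'=0$.

For (b) and (c), fix a subspace $W\subset H/\varpi H$ of codimension $n\ge2$. Let $\mathfrak q$ be the preimage of $g^{-1}W$, where $g\in GL(H/\varpi H)$. The space $L\otimes\mathbf K$ embeds in $H/\varpi H$ as a thin set. By Lemma 7.1 it embeds in $V$ for $g$ outside a meagre set. The condition $\dim D\ge2$ holds for $g$ in a non-empty Zariski open set.

For (b), take $\mu=3$. Then $\mathfrak q'\subset\varpi^2H'$, so the conditions on the dual side hold, with $\varepsilon'=0$. For (c), take $\mu=1$ and apply the preceding argument to the dual side too. In all cases Theorem 2.1 gives $M$. $\square$

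**Corollary 8.2.** *Let $L,L'$ be free $\mathbf A$-modules of ranks $h,h'$, with a pairing $\pi:L\times L'\to\mathbf A$ of rank $c$. Let $L\to V$ and $L'\to V'$ be $\mathbf A$-linear maps to $C$-spaces of dimensions $n$ and $n'$, on which $T$ acts as $\theta$, and let $r=n+n'\ge1$. Let $J,J'$ be the kernels of $L\otimes C\to V$ and $L'\otimes C\to V'$, of dimensions $j,j'$. These data come from a t-motive and its dual if and only if:*

(i) *(P2) and (P3) hold;*

(ii) *$\pi(J,J')=0$, and*
$$\dim\{x\in J:\pi(x,L')=0\}\le n'-h'+j',\qquad \dim\{y\in J':\pi(L,y)=0\}\le n-h+j;$$

(iii) *either $h=h'=r$, or*
$$h+h'-c\le r-2,\qquad h,h'\le r-3,\qquad c\le r-4,\qquad j\le n'-2,\qquad j'\le n-2.$$

*In particular, two lattices are dual in the sense of [GL07], Definition 2.3, iff they are the lattices of a uniformizable t-motive and of its dual.*

**Proof.** A datum of level 1 gives an exact sequence $0\to V'^*\to H/\varpi H\to V\to0$. Assume (P1). Then $J$ embeds in $V'^*$ and $J'$ embeds in $V^*$, compatibly with $\pi$. This gives (ii). Moreover $(V/D)^*=J'$ and $(V'/D')^*=J$. So by (8.1.1), condition (P4) is (iii).

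It remains to construct, from (ii), a datum of level 1 satisfying (P1). Let $V_0\subset V$ and $V'_0\subset V'$ be the spans of the images of $L$ and $L'$. Choose splittings $L\otimes C=J\oplus V_0$ and $L'\otimes C=J'\oplus V_0'$. Put $\bar H=V'^*\oplus V$, with dual $V'\oplus V^*$.

By (ii), there are injections $J\to V'^*$ and $J'\to V^*$ that induce $\pi$ on $J\times V_0'$ and on $V_0\times J'$. Embed $V_0'$ in $V'$ by inclusion. Embed $V_0$ in $\bar H$ by $x\mapsto(\ell(x),x)$, where $\ell$ is linear and $\ell(x)$ extends $\pi(x,\cdot)|_{V_0'}$. We obtain injections $L\otimes C\to\bar H$ and $L'\otimes C\to\bar H^*$ that induce $\pi$.

They have the normal form (7.3.1) over $C$, so they are the reduction of the same normal form $H$ over $B$. Let $\mathfrak q\subset H$ be the preimage of $V'^*$, and apply Theorem 2.1. $\square$

## 9. Pure t-motives

**Lemma 9.1.** *Let $Q\in GL_r(C(T))$ satisfy $Q^{[s]}\Lambda=T^{s\nu}\Lambda^{(s)}$ for some $s\ge1$ and some $C[[1/T]]$-lattice $\Lambda\subset C((1/T))^r$. Let $F$ be a Frobenius bundle on $\mathbb D$ which, for large $|T|$, is $\mathcal O^r$ with $\tau v=Q^{-1}v^{(1)}$. Then all slopes of $F$ are $\le-\nu$.*

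**Proof.** The lattice $\Lambda$ has a basis with entries in $C(T)$. In this basis $R=T^{s\nu}(Q^{[s]})^{-1}$ is bounded near $\infty$, and this remains true when $s$ is replaced by a multiple.

For a suitable multiple, a summand $\mathcal O(\lambda)$ gives a column $v\ne0$ with $\tau^sv=T^{s\lambda}v$. This means $v=T^{-s(\lambda+\nu)}Rv^{(s)}$. Put $\phi(\rho)=\log\|v\|_\rho/\log\rho$. Then
$$\phi(\rho^{q^s})\le\phi(\rho)-s(\lambda+\nu)+o(1)\qquad(\rho\to\infty).$$
Since $v$ has a non-zero Laurent coefficient, $\phi$ is bounded below for large $\rho$. Hence $\lambda+\nu\le0$. $\square$

The next lemma is a form of the non-emptiness of positroid cells ([Po], [KLS]). We include the standard inductive proof.

**Lemma 9.2.** *Let $\psi$ be a permutation of $\mathbb Z$ with $\psi(j+r)=\psi(j)+r$ and $j\le\psi(j)\le j+r$. Let $n$ be the mean value of $\psi(j)-j$. There is an $r$-periodic sequence $u_j$ spanning $\mathbb F_q^n$ such that $u_j\in\operatorname{span}(u_{j+1},\dots,u_{\psi(j)})$ for all $j$.*

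**Proof.** The number of $j$ with $j\le i<\psi(j)$ does not depend on $i$, and averaging shows that it equals $n$. We use induction on $r$ and, for fixed $r$, descending induction on $\sum_{j=1}^r(\psi(j)-j)^2$.

Suppose $\psi(j)=j$ or $\psi(j)=j+r$ for some $j$. Delete the class of $j$ and use induction. Then take $u_j=0$ in the first case, and a new basis vector in the second. This also covers $r=1$.

Otherwise choose $i$ with $\psi(i)<\psi(i+1)$, and interchange these two values periodically. This preserves the hypotheses and $n$, and increases the sum of squares. Let $\tilde u$ be a sequence for the new permutation. Put $u_j=\tilde u_j+\tilde u_{j-1}$ if $j\equiv i+1 \bmod r$, and $u_j=\tilde u_j$ otherwise.

The span of an interval is unchanged unless the interval starts at an index $\equiv i+1$. So only $j=i$ and $j=i+1$ need checking. These cases follow from
$$\tilde u_{i+1}\in\operatorname{span}(u_{i+2},\dots,u_{\psi(i)}),\qquad \tilde u_i\in\operatorname{span}(\tilde u_{i+1},u_{i+2},\dots,u_{\psi(i+1)}).\qquad\square$$

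**Proposition 9.3.** *Let $\alpha,\beta$ be as in Theorem 2.3. Let $E=\mathcal O^c\oplus\mathcal O(1/e)\oplus\mathcal O(-1/f)$ have rank $r$, with $e\ge\beta$ and $f\ge\alpha$. There is a submodule $\mathfrak q$ of colength $n$, with $\varpi E_\theta\subset\mathfrak q\subset E_\theta$, such that all slopes of $E[\mathfrak q]$ equal $-n/r$.*

This is an equal characteristic analog of a case of the non-emptiness of Newton strata in flag varieties (compare [R]).

**Proof.** Since $\alpha+\beta\le r$, we have $2\le n\le r-2$. Choose disjoint $r$-periodic sets $S,S'\subset\mathbb Z$, with $f$ and $e$ elements per period and with gaps at most $n$ and $r-n$ respectively. For $n\le r/2$, start from the residues $\{0,n,\dots,(\alpha-1)n\}$ and $\{1,n+1\}$ and enlarge them. The other case is symmetric.

Let $\chi$ send each element of $S$ to the next one and each element of $S'$ to the previous one, and let it fix the other integers. Then $i+n-r\le\chi(i)\le i+n$, and $\chi(i)-i$ has mean zero. Apply Lemma 9.2 to $\psi(j)=\chi^{-1}(j)+n$. It gives periodic relations
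$$u_{\chi(i)}=\sum_{\chi(i)<j\le i+n}\gamma_{ij}u_j,\qquad\gamma_{ij}\in\mathbb F_q .$$

Regard a column $v$ of length $r$ as a sequence $(v_j)_{j\in\mathbb Z}$ with $v_{j+r}=Tv_j$. Let $\vartheta^r=\theta$. Define matrices over $C[T^{\pm1}]$ by $(Q_0v)_i=v_{\chi(i)}$ and
$$(Qv)_i=v_{\chi(i)}-\sum_j\gamma_{ij}\vartheta^{\chi(i)-j}v_j+\eta\,(v_{i+n-r}-\theta^{-1}v_{i+n}).$$
Here $\eta$ is chosen with $|\eta|<1$ so that the coefficient of $v_{i+n}$ is non-zero for every $i$. The bundle $\mathcal O^r$ with $\tau v=Q_0^{-1}v^{(1)}$ is isomorphic to $E$, and we identify them.

Let $\Lambda_k$ be the lattice of sequences with $v_j\in C[[1/T]]$ for $j\le k$. Then $Q$ maps $\Lambda_k$ to $\Lambda_{k-n}$, and is bijective on the successive quotients. So $Q\Lambda_k=\Lambda_{k-n}$. Hence $Q^{[r]}\Lambda_k=T^n\Lambda_k$, and $\det Q$ has degree $n$ in $T$.

All coefficients of $Q-Q_0$ have absolute value $<1$, and $\det Q_0=\pm1$. So $\det Q$ has exactly $n$ zeros in $\mathbb D$, counted with multiplicity. At $T=\theta$, the matrix $Q$ kills the $n$ coordinate sequences of $(\vartheta^ju_j)_j$. Thus all these zeros are at $\theta$, and $B^r/QB^r\cong(B/\varpi)^n$.

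Following Dwork's classical trick, put $U=\lim_jQ_0^{-j}Q^{[j]}$. Consecutive terms differ by
$$Q_0^{-j-1}(Q^{(j)}-Q_0)Q^{[j]} .$$
On a closed annulus this is bounded by $\kappa^{j+1}\delta^{q^j}$, for some $\kappa$ and some $\delta<1$. So the limit exists on $\mathbb D$. It satisfies $Q_0U=U^{(1)}Q$, and $\det U=\prod_{j\ge0}(\det Q^{(j)}/\det Q_0)$ vanishes only at the points $\theta^{q^j}$, $j\ge0$.

Put $\mathfrak q=UB^r$. Since $U^{(1)}$ is invertible at $\theta$, we have $B^r/\mathfrak q\cong(B/\varpi)^n$. On $|T|>|\theta|^{1/q}$, the matrix $U$ identifies $\mathcal O^r$, with $\tau v=Q^{-1}v^{(1)}$, with $E[\mathfrak q]$. By Lemma 9.1 the slopes of $E[\mathfrak q]$ are $\le-n/r$. Its degree is $-n$, so they all equal $-n/r$. $\square$

**9.4. Proof of Theorem 2.3.** *Necessity.* Let $M$ be pure and non-uniformizable, with $N=0$. Put $E=E(M)$ and $F=E[\mathfrak q(M)]$. On $|T|>|\theta|^{1/q}$ we have $F=\mathcal O^r$, so Lemma 9.1 applies with $\nu=n/r$.

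Let $S=\mathcal O(d/e)\subset E$ be a subbundle with $d>0$. Then $S[\varpi S_\theta]\subset F$, so $d/e-1\le-n/r$. Hence $e\ge\beta$. The dual $M'$ exists and is pure of dimension $r-n$ ([GL07], Theorem 10.3). So such subbundles of $E^\vee$ have rank $\ge\alpha$.

The bundle $E_0$ of Section 5 has rank $r-h'$, and has slopes of both signs. Hence $r-h'\ge\beta+1$. Symmetrically, $r-h\ge\alpha+1$.

A non-zero $c\times c$ minor of $\pi$ gives a splitting $E=\mathcal O^c\oplus E_1$. The bundle $E_1$ has slopes of both signs, so $r-c\ge\alpha+\beta$. Finally, $m\ge2$ by (P4).

*Sufficiency.* The four inequalities say that
$$m\ge\max(1,\beta-a)+\max(1,\alpha-a').$$
Choose $k,l\ge1$ with $k+l=m$, $k+a\ge\beta$ and $l+a'\ge\alpha$. Take a standard bundle $X^0$ with these parameters. By Lemma 6.4(a) and Proposition 9.3, there is $\mathfrak q\supset\varpi X^0_\theta$ of colength $n$ such that $E[\mathfrak q]$ has the single slope $-n/r$.

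Proposition 4.3(b) with $\mu=1$ gives a pure t-motive of dimension $n$ with $N=0$. By Lemma 6.4(b), applied to $X^0$ and to its dual, its invariants are $h,h',c$. $\square$

## 10. An explicit example

By Theorem 2.2(b), non-uniformizable t-motives with $N=0$ and $n=r-1$ exist exactly when $r\ge3$. Here is one with $r=3$.

Let $\xi$ be the root of $\xi+\xi^{-2}=\theta$ with $|\xi|=|\theta|$. Put
$$M=C[x^{\pm1}],\qquad T=x+x^{-2},\qquad \tau y=\gamma y^{(1)},\qquad \gamma=x-\xi^{-2}-\xi^{-1}x^{-1}.$$
Then $M$ is free of rank 3 over $C[T]$. It is generated over $C[\tau]$ by $e_1=1$ and $e_2=x$, because $\tau x^j$ involves both $x^{j+1}$ and $x^{j-1}$. We have $T-\theta=(1-\xi/x)\gamma$ and $\dim M/\gamma M=2$. So $M$ is a t-motive with $n=2$ and $N=0$. Its equations are
$$Te_1=\theta e_1+(1+\xi^{1-q})\tau e_1-\xi^{q+1}\tau e_2+\xi^{q+1}\tau^2e_1,\qquad Te_2=\theta e_2-\xi\tau e_1+\tau e_2 .$$
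After rescaling $e_1$ they take the form (1.7) of [GL24].

The module $M\{T\}$ is the ring of analytic functions on $|x|=1$. The element $\gamma$ has Gauss norm 1 and reduces to $x$. A non-zero solution of $y=\gamma y^{(1)}$ would therefore have norm 1, and its reduction would be a non-zero Laurent polynomial with $\bar y=x\bar y^{(1)}$. Comparing degrees shows that this is impossible. Hence $h^1(M)=0$, and $M$ is not uniformizable.
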